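# Power spectrum of integrable billiards: crossover from the 1/2 law to the 1/4 law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riser and Kanzieper inferred from random diagonal matrices that the power spectrum of an integrable quantum system equals $1/(2\sin^2(\omega/2))$, twice the value given by the form factor approximation. We replace the matrix model by an ensemble of integrable Hamiltonians: rectangular billiards with a random smooth dispersion law, arbitrarily close to the Euclidean one. For $L\gg1$ consecutive levels at energy $E$, we prove that the power spectrum tends to $[1+\sigma(L/\sqrt E)]/(4\sin^2(\omega/2))$ at every nonzero frequency. Here $\sigma$ is an explicit periodic-orbit sum with $\sigma(0)=1$ and $\sigma(\infty)=0$. The 1/2 law therefore holds for $L\ll\sqrt E$, while the 1/4 law holds for $L\gg\sqrt E$, even though the measured levels remain a vanishing fraction of the spectrum.

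## 1. Introduction

According to Berry and Tabor [1], the high-lying levels of a generic integrable system look locally like a Poisson process. On longer scales this picture fails. In two dimensions the number variance saturates once an interval at energy $E$ contains about $\sqrt E$ levels [2,3]. The power spectrum of ordered eigenlevels [4,5] probes short and long scales together, so it may feel both regimes.

**Definition 1.1.** Consider an ensemble of spectra with unit mean spacing, and let $E+\varepsilon_1\le E+\varepsilon_2\le\dots$ be the levels above a threshold $E$. The power spectrum of the first $L$ of them is
$$S_{E;L}(\omega)=\frac1L\sum_{\ell,m=1}^L{\rm cov}(\varepsilon_\ell,\varepsilon_m)\,e^{i\omega(\ell-m)}.\tag{1.1}$$
This is the sampling procedure called Protocol 3 in Ref. [6]. ■

Two predictions compete for integrable systems. The form factor approximation of Faleiro et al. [7] gives $1/(4\sin^2(\omega/2))$. Independent exponential spacings give [8]
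$$S_{\infty;L}(\omega)=\frac1{4L\sin^2(\omega/2)}\left(2L+1-\frac{\sin((L+1/2)\omega)}{\sin(\omega/2)}\right),\tag{1.2}$$
which tends to $1/(2\sin^2(\omega/2))$.

Riser and Kanzieper [6] showed that retaining a fraction $\alpha_L$ of the spectrum of a random diagonal matrix (RDM) yields the coefficient $(2-\alpha_L)/4$. They argued, with numerical support, that billiards correspond to $\alpha_L=0$. Corps and Relaño [9] traced a halving of the power spectrum in finite Hilbert spaces to the unfolding procedure. They mention a saturation effect as another possible cause but do not pursue it.

These calculations all start from a postulated model of the levels. The theorems known to us for integrable Hamiltonians do not reach Eq. (1.1). They concern pair correlations [10,11], the number variance [3], or Poisson limits on bounded intervals for random energy contours that are not twice differentiable [12]. The power spectrum at a fixed frequency involves correlations of all orders, at distances up to $L$.

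In this paper we determine it for a class of smooth integrable billiards. Uniformly in $1\le L\le E^{1-\gamma}$, for any fixed $\gamma>0$, we prove
$$S_{E;L}(\omega)=S_{\infty;L}(\omega)-\frac{1-\sigma(L/\sqrt E)}{4\sin^2(\omega/2)}+o(1),\qquad \omega_0\le\omega\le\pi,\tag{1.3}$$
with $\sigma$ given by Eq. (3.2) and $\omega_0>0$ fixed. This establishes the law of Ref. [6] for actual Hamiltonians, locates the scale at which it fails, and gives the law that replaces it.

**Remark 1.2.** The theorem concerns the ensemble average over the billiards of Section 3.1, and no statistical hypothesis about their levels is made. It does not cover exactly Euclidean billiards, for which Poisson statistics remain conjectural, or energy averages in a single billiard. ■

The paper is organized as follows. Section 2 reduces the power spectrum of a general ensemble to five properties of its counting function (Theorem 2.4). Section 3 introduces the billiards and proves the main result (Theorem 3.3). Appendices A and B verify the five properties.

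Angular brackets denote the ensemble average. We write $\langle Y;B\rangle=\langle Y\mathbf 1_B\rangle$ and $\|Y\|=\langle|Y|^2\rangle^{1/2}$. All limits are taken as $E\to\infty$, and $C,c>0$ are constants that may change from line to line.

## 2. Power spectrum and counting function for truncated spectra

### 2.1. Exact representation

Let $n(J)$ count the $\varepsilon_\ell$ in an interval $J$, and let $\tilde n(J)=n(J)-|J|$. We abbreviate $n(x)=n((0,x])$, and likewise $\tilde n(x)$. Put $z=e^{i\omega}$.

**Lemma 2.1.** *For any ensemble,*
$$4\sin^2(\omega/2)\,S_{E;L}(\omega)=\frac1L{\rm var}\left[\int_0^{\varepsilon_L}z^{n(x)}dx-z^L\varepsilon_L\right].\tag{2.1}$$

*Proof.* Let $s_\ell=\varepsilon_\ell-\varepsilon_{\ell-1}$, with $\varepsilon_0=0$. Summation by parts gives
$$(1-z)\sum_{\ell=1}^L\varepsilon_\ell z^\ell=\sum_{\ell=1}^Ls_\ell z^\ell-\varepsilon_Lz^{L+1}.\tag{2.2}$$
Since $n(x)=\ell-1$ on $[\varepsilon_{\ell-1},\varepsilon_\ell)$, the sum on the right equals $z\int_0^{\varepsilon_L}z^{n(x)}dx$. □

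Related formulae, involving the generating function of $n(x)$ or the power spectrum of spacings, were used for random matrices in Refs. [8,13]. We do not assume stationary spacings.

### 2.2. Ordered eigenlevels

Fix $0<\gamma<1/4$ and $\omega_0>0$, and let $\omega_0\le\omega\le\pi$. Call an interval *admissible* if it lies in $[0,4E^{1-\gamma}]$.

**Definition 2.2.** An ensemble of almost surely simple spectra is *Poisson-mixing* if the following hold for large $E$, uniformly in $\omega$ and in admissible $J,J'$, with $x=|J|$.

- **(C1)** For any $x_0=x_0(E)\in[0,E^{1-\gamma}]$, the points $\varepsilon_\ell-x_0$ converge in distribution to the unit Poisson process on $(0,\infty)$.
- **(C2)** With $d(x)=Ce^{-c\min(x,\log^2E)}$, one has $|\langle z^{n(J)}\rangle|\le d(x)$ and $|\langle z^{n(J)}n(J')\rangle|\le d(x)\langle n(J')\rangle$.
- **(C3)** $\|\tilde n(J)\|^2\le C(1+x)$, and $\langle\tilde n(J)\rangle=o(\sqrt x)$ as $x\to\infty$.
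- **(C4)** For each $\epsilon>0$, $\langle\tilde n(J)^2;|\tilde n(J)|>\epsilon x\rangle=o(x)$ as $x\to\infty$.
- **(C5)** ${\rm Prob}(n(y)\le y/4)\le Cy^{-3}$ for all $y\ge1$. ■

The next lemma removes the random endpoint from Eq. (2.1). In particular, it equates to leading order the variances of $\varepsilon_L$ and $n(L)$. For a sharper relation of this kind in random matrix theory, see Ref. [14].

**Lemma 2.3.** *For a Poisson-mixing ensemble and $L\le E^{1-\gamma}$, put $D=\varepsilon_L-L$. Then $\|D\|^2\le CL$. As $L\to\infty$,*
$$\|D+\tilde n(L)\|=o(\sqrt L),\qquad\Big\|\int_L^{\varepsilon_L}z^{n(x)}dx\Big\|=o(\sqrt L).\tag{2.3}$$

*Proof.* By (C5),
$${\rm Prob}(\varepsilon_L>y)\le Cy^{-3}\qquad(y\ge4L).\tag{2.4}$$
This settles bounded $L$, so let $L\to\infty$.

Fix $0<\beta<1/2$ and let $B=\{|D|>\beta L\}$. On $B$, one of the two numbers $|\tilde n((1\pm\beta)L)|$ is at least $\beta L$. Hence ${\rm Prob}(B)=o(1/L)$ by (C4). Using Eq. (2.4) and (C4) again, we get
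$$\langle D^2+\tilde n(L)^2;B\rangle=o(L).$$
Both quantities in Eq. (2.3) are therefore negligible on $B$.

Let $Y(y)$ be either $\tilde n(L+y)-\tilde n(L)$ or $\int_L^{L+y}z^{n(x)}dx$. By (C3) or (C2), respectively, $\|Y(y)\|^2\le C(1+|y|)$ for $|y|\le L$. In both cases,
$$|Y(y)|\le\max(|Y(y_1)|,|Y(y_2)|)+y_2-y_1\qquad(y_1\le y\le y_2).$$
For $0<\epsilon\le1/2$, take the grid $0,\pm(1+\epsilon)^j$, $j\ge0$, continued until it covers $[-\beta L,\beta L]$. Bounding the squared maximum over the grid by the sum of squares gives
$$\|Y(D)\mathbf 1_{B^c}\|\le\epsilon\|D\mathbf 1_{B^c}\|+C\sqrt{(1+\beta L)/\epsilon}.$$
For the first choice of $Y$, simplicity gives $Y(D)=-D-\tilde n(L)$. Taking $\epsilon=1/2$ yields $\|D\|\le C\sqrt L$. Letting $\beta\to0$ and then $\epsilon\to0$ proves Eq. (2.3). □

### 2.3. Power spectrum

**Theorem 2.4.** *For a Poisson-mixing ensemble, $S_{E;L}\to S_{\infty;L}$ at fixed $L$. If $L\to\infty$ with $L\le E^{1-\gamma}$, then*
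$$4\sin^2(\omega/2)\,S_{E;L}(\omega)=1+\frac{\|\tilde n(L)\|^2}L+o(1).\tag{2.5}$$
*Both statements are uniform in $\omega_0\le\omega\le\pi$.*

*Proof.* For fixed $L$, Eq. (2.4) makes $\varepsilon_L^2$ uniformly integrable. By (C1), the covariances in Eq. (1.1) then converge to their Poisson values $\min(\ell,m)$. This gives Eq. (1.2).

For $L\to\infty$, put $I=\int_0^Lz^{n(x)}dx$. By Lemmas 2.1 and 2.3, it suffices to compute $L^{-1}{\rm var}[I+z^L\tilde n(L)]$. By (C2) and (C3), both summands have mean $o(\sqrt L)$.

Condition (C1) and the domination provided by (C2) give
$$\frac{\|I\|^2}L=\frac2L{\rm Re}\int_0^Ldx\int_0^{L-x}dy\,\langle z^{n((x,x+y])}\rangle\longrightarrow2\,{\rm Re}\int_0^\infty e^{-(1-z)y}dy=1.$$

It remains to bound $\int_0^L\langle z^{n(x)}\tilde n(L)\rangle dx$. The range $x\le L^{1/4}$ contributes $O(L^{3/4})$ by (C3). By (C2), the rest is at most $CL\int_{L^{1/4}}^Ld(x)\,dx=o(1)$. The cross term is thus $o(L)$. □

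**Remark 2.5.** The RDM coefficient $2-\alpha_L$ of Ref. [6] has the form of Eq. (2.5), because the binomial number variance is $L(1-\alpha_L)$. ■

## 3. Rectangular billiards with random dispersion: truncated eigenlevel sequences

### 3.1. Ensemble and unfolding

*Hamiltonian.*—On the square $(0,\pi)^2$, let $\hat I_j=(-\partial_j^2)^{1/2}$ with Dirichlet conditions, and consider
$$H=F(\hat I_1,\hat I_2),\qquad F(p)=|p|^2/\rho(\theta_p).$$
Here $\theta_p$ is the polar angle of $p$, and $\rho$ is smooth, positive, even and $\pi$-periodic. The eigenlevels are $\lambda_p=F(p)$, $p\in\mathbb N^2$. A classical particle moves in straight lines, reflects specularly, and conserves $|p_1|$ and $|p_2|$.

The mean spacing tends to one if $\frac12\int_0^{\pi/2}\rho\,d\theta=1$. Fix a function $\rho_0$ with this normalization for which the curve $\{F=1\}$ has positive curvature. An ellipse gives, after rescaling the sides, a Euclidean rectangle of area $4\pi$.

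*Randomness.*—For each $M=2^i$, $i\ge2$, divide the quadrant into $M$ equal half-open angular *cells*, forming *generation* $M$. On each cell use an affine coordinate $u\in[-1,1)$, and call $|u|\le1-1/i$ its *core*. Choose $\psi_0,\psi_1,\psi_2\in C_c^\infty(-1,1)$, each with zero integral, as follows:

- $\psi_0=1$ and $\psi_1=u$ on the core, and their $C^s$ norms are $O_s(i^{s+1})$;
- $\psi_2$ is nonzero, independent of $i$, and supported in $[-1/2,1/2]$.

**Definition 3.1.** On the first quadrant, set
$$\rho=\rho_0+\eta\sum_{j=1}^{12}\xi_j\cos2j\theta+\eta\sum_{i\ge2}2^{-i^2}\sum_{\rm cells}\big(\zeta_0\psi_0+\zeta_1\psi_1+\zeta_2\psi_2\big),\tag{3.1}$$
and extend by reflection. Each cell of each generation has its own variables $\zeta_0,\zeta_1,\zeta_2$. All the $\xi$'s and $\zeta$'s are independent, with a common smooth density $f$ supported in $[-1,1]$. The constant $\eta>0$ is fixed, and so small that $|\rho/\rho_0-1|\le1/100$ and the curvature stays bounded below. ■

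The series converges in $C^\infty$, uniformly over realizations. It preserves the normalization, so no unfolding is needed. The spectrum is almost surely simple, because combinations of the modes $\cos2j\theta$ take arbitrary values at any two distinct angles of the quadrant (see the proof of Lemma A.1).

### 3.2. Counting statistics

Let $h(k)=\max_{F(p)\le1}k\cdot p$. Let $\theta(k)$ be the polar angle of the maximizing point, and $\Gamma(k)$ the radius of curvature of $\{F=1\}$ there. The vectors $k\in\mathcal Q=\mathbb Z_{\ge0}^2\setminus\{0\}$ label the periodic orbits, whose actions are $2\pi\sqrt E\,h(k)$. Put $m_k=1/2$ on the axes and $m_k=1$ otherwise, and define
$$\sigma(\kappa)=\frac2{\pi^2\kappa}\sum_{k\in\mathcal Q}m_k^2\left\langle\frac{\Gamma(k)}{|k|^3}\sin^2\frac{\pi\kappa h(k)}2\right\rangle.\tag{3.2}$$

Clearly $\sigma(\kappa)=O(1/\kappa)$. As $\kappa\to0$, Eq. (3.2) is a Riemann sum. Let $\vartheta$ be the polar angle of $k$ and $e$ its unit vector. Since $h(e)\Gamma(e)\,d\vartheta=\rho\,d\theta$, the limit is $\frac12\int_0^{\pi/2}\langle h(e)\Gamma(e)\rangle d\vartheta=1$. Thus $\sigma$ is continuous on $[0,\infty]$, with $\sigma(0)=1$ and $\sigma(\infty)=0$.

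**Proposition 3.2.** *The ensemble of Definition 3.1 is Poisson-mixing. If $J$ is admissible, $x=|J|\to\infty$ and $x/\sqrt E\to\kappa\in[0,\infty]$, then*
$$\|\tilde n(J)\|^2/x\to\sigma(\kappa).\tag{3.3}$$

*Proof.* Appendix A proves (C3)–(C5) and Eq. (3.3). Appendix B proves (C1) and (C2). □

The orbit sum (3.2) is the number variance scaling function of Berry [2] and of Bleher and Lebowitz [3], written for the present ensemble. What is new is its effect on the power spectrum at finite frequencies.

### 3.3. Power spectrum

**Theorem 3.3.** *For the billiards of Definition 3.1, the following hold.*

*(i) Equation (1.3) is valid uniformly in $1\le L\le E^{1-\gamma}$ and $\omega_0\le\omega\le\pi$. In particular, if $L\to\infty$ in this range and $L/\sqrt E\to\kappa\in[0,\infty]$, then*
$$S_{E;L}(\omega)\to\frac{1+\sigma(\kappa)}{4\sin^2(\omega/2)}.\tag{3.4}$$

*(ii) In the same limit, with $\Omega$ fixed and $V(u)=u\,\sigma(\kappa u)$,*
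$$\omega^2S_{E;L}(\omega)\Big|_{\omega=\Omega/L}\to\frac{\Omega^2}2\int_0^1\!\!\int_0^1\big[V(u)+V(v)-V(|u-v|)\big]\cos\Omega(u-v)\,du\,dv.\tag{3.5}$$

*Proof.* (i) By passing to subsequences, we may assume either that $L$ is fixed, or that $L\to\infty$ and $L/\sqrt E$ converges in $[0,\infty]$. Apply Theorem 2.4, Proposition 3.2 and the continuity of $\sigma$.

(ii) Let $\ell/L\to u>0$ and $m/L\to v>0$, with $u\ne v$. Lemma 2.3 and (C3) give
$${\rm cov}(\varepsilon_\ell,\varepsilon_m)=\langle\tilde n(\ell)\tilde n(m)\rangle+o(L).$$
By polarization and Eq. (3.3), this equals $\frac L2[V(u)+V(v)-V(|u-v|)]+o(L)$. All the covariances are $O(L)$ by Lemma 2.3, so dominated convergence applies. □

### 3.4. Status of the two laws

*Short sequences.*—For $1\ll L\ll\sqrt E$, Eq. (3.4) is the 1/2 law, and Eq. (3.5) reduces to $2(1-\sin\Omega/\Omega)$. Both are the predictions of Ref. [6]. The billiard computations reported there have $L/\sqrt E<4\times10^{-3}$, so they probe this regime.

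*Long sequences.*—For $\sqrt E\ll L\le E^{1-\gamma}$, Eq. (3.4) is the 1/4 law, although $L/E\to0$. A heavily truncated billiard spectrum therefore need not behave like a heavily truncated RDM spectrum. In the bulk, the role of $\alpha_L$ is played by $1-\sigma(L/\sqrt E)$. The prediction of Ref. [7] omits exactly the endpoint term of Eq. (2.1), which saturation makes negligible.

*Euclidean rectangles.*—An integrated form of this effect holds without any perturbation. Equation (2.2) and Parseval's identity give
$$\frac1\pi\int_0^\pi4\sin^2(\omega/2)\,S_{E;L}(\omega)\,d\omega=\frac1L\sum_{\ell=1}^L{\rm var}[s_\ell]+\frac{{\rm var}[\varepsilon_L]}L.$$
Take any ensemble of Euclidean rectangles of area $4\pi$ and bounded aspect ratio. The lattice point bound (A.8) below gives $\varepsilon_L-L=O(E^{1/3}+L/\sqrt E)$, so the last term vanishes for $E^{2/3}\ll L\ll E$. In that range, the integrated 1/2 law is incompatible with the Poisson value of the spacing variance.

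## Appendix A. Periodic-orbit sums

Put $R=\sqrt E$. The exponent $N$ below can be taken arbitrarily large.

*Smoothed counts.*—Let $w$ be smooth, even and $\pi$-periodic, with $0\le w\le1$. Let $\phi(s)=\Phi((s-t)/x)$, where $\Phi\in C_c^\infty(\mathbb R)$ is real, $t=E+O(E^{1-\gamma})$ and $1\le x\le4E^{1-\gamma}$. Define
$$X[w,\phi]=\frac14\sum_{p\in\mathbb Z^2}w(\theta_p)\phi(F(p))-A_w\int\phi,\qquad A_w=\frac12\int_0^{\pi/2}w\rho\,d\theta.$$

Let $\mu$ be the measure $\frac12w\rho\,d\theta$ on $\{F=1\}$. Its density with respect to arc length is $\frac12wh(e)$, where $e$ is the unit normal. Stationary phase with parameters [15, §7.7] gives $\hat\mu(y)=2{\rm Re}[b(y)e^{-2\pi ih(y)}]$ for $|y|\ge1$, where
$$b(y)=\tfrac12e^{i\pi/4}\,w(\theta(y))\,h(y)\sqrt{\Gamma(y)}\,|y|^{-3/2}+O(|y|^{-3/2}).\tag{A.1}$$
Here $h$ is homogeneous of degree one, and $\partial_\xi^\alpha\partial_{|y|}^jb=O(|y|^{-1/2-j})$. If $\theta(y)\notin{\rm supp}\,w$, every term of the expansion vanishes, so $b=O(|y|^{-N})$.

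Poisson summation now gives
$$X=\sum_{k\in\mathcal Q}2m_k{\rm Re}\big[c_ke^{-2\pi i\sqrt t\,h(k)}\big],\qquad c_k=\int\phi(s)\,b(\sqrt s\,k)\,e^{-2\pi i(\sqrt s-\sqrt t)h(k)}ds.\tag{A.2}$$
Integrating by parts in $s$, we find
$$|\partial_\xi^\alpha c_k|\le CB_k,\quad B_k=\frac{x}{\sqrt{R|k|}}\Big(1+\frac{x|k|}R\Big)^{-N},\quad\sum_kB_k^2\le\frac{Cx}{(1+x/R)^2}.\tag{A.3}$$

A product of terms from Eq. (A.2) has a phase proportional to $\sum_j\pm h(k_j)$. Associate with it the measure $\nu=\sum_j\pm|k_j|\delta_{v_j}$ on $[-1,1]$, where $v_j=\cos2\vartheta_j$ and $\vartheta_j$ is the angle of $k_j$. Let $|\nu|_*$ be the supremum of $|\nu(g)|$ over the unit ball of $C^5[-1,1]$.

**Lemma A.1.** *The average of a product of at most six such terms, possibly with different weights $w$, is at most $C(1+R|\nu|_*)^{-N}\prod_jB_{k_j}$ in modulus.*

*Proof.* Freeze the $\zeta$'s. A smooth, even, $\pi$-periodic function of an angle is a smooth function of the cosine of twice that angle. Hence $h(k)=|k|G(v)$ with $G$ smooth in $(v,\xi)$, and every $\xi$-derivative of $\nu(G)$ is $O(|\nu|_*)$.

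For the same reason, $v\mapsto\chi=\cos2\theta(k)$ is a diffeomorphism of $[-1,1]$, with uniform bounds. Differentiating $h(k)=\max_\theta\sqrt{\rho(\theta)}\,k\cdot(\cos\theta,\sin\theta)$ gives
$$\partial_{\xi_j}G=\eta\,G\,T_j(\chi)/2\rho,$$
where $T_j$ is the Chebyshev polynomial.

Take $g$ in the unit ball of $C^5$. Interpolate $2\rho g/\eta G$ at the distinct nodes $\chi_j$ by a polynomial in $\chi$ of degree at most five. Newton's formula shows that its coefficients are bounded. Subtract a multiple of $\prod_j(\chi-\chi_j)^2$ to remove the $T_0$ component. This multiple is bounded, since monic polynomials of degree at most six have $L^2$ norms bounded below.

A bounded combination of the $\partial_{\xi_j}G$ therefore equals $g$ at all nodes. Thus $|\nabla_\xi\nu(G)|\ge c|\nu|_*$. Repeated integration by parts against the smooth, compactly supported density of $\xi$ proves the claim. □

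**Lemma A.2.** *For fixed weights and fixed $\Phi$, the following hold.*

*(a) $\langle X\rangle=O(1/R)$ and $\|X\|^2\le Cx(1+x/R)^{-2}$. If $x\to\infty$ and $x/R\to\kappa<\infty$, then*
$$\frac{\|X\|^2}x\to\frac\kappa2\sum_km_k^2\left\langle w(\theta(k))^2\,\frac{h(k)^2\Gamma(k)}{|k|^3}\,\big|\hat\Phi(\kappa h(k)/2)\big|^2\right\rangle.\tag{A.4}$$
*At $\kappa=0$, the right side is to be read as $\langle A_{w^2}\rangle\int\Phi^2$.*

*(b) If $r\le3$ weights have disjoint supports in the open quadrant, then $\langle\prod_{j=1}^rX[w_j,\phi]^2\rangle\le Cx^r$.*

*(c) If $w$ is supported in the open quadrant and $x\le R$, then $|\langle X^3\rangle|\le Cx^{3/2}$.*

*Proof.* (a) For a single term $|\nu|_*\ge|k|$, which bounds the mean.

For two terms with opposite signs and $k\ne k'$, test $\nu$ against $1$, $\cos^2\vartheta$ and $\sin^2\vartheta$. In terms of the components of $k$ and $k'$, this gives
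$$(|k|+|k'|)\,|\nu|_*\ge c\big(|k_1^2-k_1'^2|+|k_2^2-k_2'^2|\big)\ge c\,(1+|k-k'|).$$
The final bound also holds for equal signs, by testing against $1$. For all these terms,
$$(1+R|\nu|_*)^{-3}\le Cx^{-3}(1+|k-k'|)^{-3}(1+x|k|/R)^3(1+x|k'|/R)^3.$$
The last two factors are absorbed into $B_kB_{k'}$. Schur's test and Eq. (A.3) then give
$$\sum_{\nu\neq0}B_kB_{k'}(1+R|\nu|_*)^{-3}\le Cx^{-2}(1+x/R)^{-2}.\tag{A.5}$$

The terms with $\nu=0$ contribute $2\sum m_k^2\langle|c_k|^2\rangle$, which is bounded by Eq. (A.3). For bounded $x|k|/R$,
$$c_k=x\,b(\sqrt t\,k)\,\hat\Phi(xh(k)/2R)+o(B_k),$$
and Eq. (A.3) controls the remaining $k$. Inserting Eq. (A.1) gives Eq. (A.4). At $\kappa=0$ the sum becomes an integral, evaluated by Plancherel's identity.

(b) Consider the terms in which, for every $\xi$, some $\theta(k)$ lies outside the support of its weight. Their total is $O(R^{-N})$. In the other terms, directions belonging to different weights are separated by a fixed distance.

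Write $\nu=\sum_j\nu_j$, with one two-term measure for each weight. Multiplying test functions by cutoffs shows that $|\nu|_*\ge c\max_j|\nu_j|_*$. The bound of Lemma A.1 therefore factorizes. Each factor sums to $O(x)$ by Eqs. (A.3) and (A.5).

(c) As in (b), we may assume that the three directions stay away from the axes. There $\cos\vartheta$ and $\sin\vartheta$ are smooth functions of $v$, so $|\nu|_*\ge c|\sum_j\pm k_j|$. Up to $O(R^{-N})$, only terms with $k_3=k_1+k_2$ survive, after relabelling the three vectors.

Take $|k_2|\le|k_1|$, and let $\varphi$ be the angle between them. Then
$$|\nu|_*\ge|k_1|+|k_2|-|k_1+k_2|\ge c|k_2|\varphi^2.$$
A sector of radius $P$ and opening $\varphi$ contains $O(P^2\varphi+P)$ lattice points. Summing over dyadic $P\asymp|k_1|$, we bound the third moment by
$$C\frac{x^3}{R^{3/2}}\sum_P\Big(1+\frac{xP}R\Big)^{-N}\sum_{|k_2|\le P}\frac1{|k_2|^{1/2}}\Big(\frac P{\sqrt{R|k_2|}}+1\Big)\le C(x+x^{3/2}).$$
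□

*Proof of (C3) and Eq. (3.3).*—Let $x=|J|\ge1$; shorter intervals follow by monotonicity of $n$. Lattice points on the axes give
$$\tilde n(J)=X[1,\mathbf 1_{E+J}]+O(1+x/R).$$
Let $\phi_y$ be the convolution of $\mathbf 1_{E+J}$ with a fixed nonnegative mollifier at scale $y$. The difference $\phi_y-\phi_{y/2}$ consists of two smooth windows of scale $y$ and fixed profile. For $1\le y\le2$, the function $|\mathbf 1_{E+J}-\phi_y|$ is dominated by two smooth windows of scale one.

Summing Lemma A.2(a) over dyadic scales gives
$$\|\tilde n(J)-X[1,\phi_y]\|\le C\big(\sqrt{\min(y,R)}+x/R\big),\qquad1\le y\le x.\tag{A.6}$$
The choice $y=x$ yields
$$\|\tilde n(J)\|^2\le C\big(\min(x,R)+x^2/E\big).\tag{A.7}$$
This proves the first part of (C3), and Eq. (3.3) for $\kappa=\infty$.

Now take $y=\beta x$, apply Lemma A.2(a), and let $\beta\to0$. This proves the bound on the mean. Since $|\hat\Phi(s)|^2$ tends to $\sin^2(\pi s)/(\pi s)^2$ and is dominated by it, Eq. (A.4) becomes Eq. (3.3) for finite $\kappa$. □

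*Proof of (C4).*—Van der Corput's theorem [16] states that
$$\#\{p\in\mathbb Z^2:F(p)\le t\}=4t+O(t^{1/3}),\tag{A.8}$$
uniformly over smooth convex contours with bounded derivatives and curvature bounded below. Thus $|\tilde n(J)|\le C(E^{1/3}+x/R)$, and (C4) is trivial for $x\ge R^{3/4}$. Assume $x<R^{3/4}$, so that $\kappa=0$.

Put $\|Y\|_\epsilon=\|(|Y|-\epsilon x)_+\|$. Then $\|Y+Y'\|_{\epsilon+\epsilon'}\le\|Y\|_\epsilon+\|Y'\|_{\epsilon'}$. It suffices to show that $\|\tilde n(J)\|_{4\epsilon}=o(\sqrt x)$ for every $\epsilon>0$.

By Eq. (A.6), replacing $\tilde n(J)$ with $X[1,\phi_{\beta x}]$ costs $C\sqrt{\beta x}+o(\sqrt x)$. Choose a smooth partition of unity $w_0,\dots,w_m$ on the quadrant, with supports of length $O(1/m)$. Only neighbouring supports may meet, and only $w_0,w_m$ may touch the axes. Put $X_j=X[w_j,\phi_{\beta x}]$.

Lemma A.2(a) gives $\|X_j\|^2\le Cx/m$ eventually, with $C$ independent of $m$ and $\beta$. Dropping $X_0$ and $X_m$ therefore costs $C\sqrt{x/m}$.

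Split the remaining indices by parity. In either family, let $X_{(1)}\ge X_{(2)}$ be the two largest moduli, so that $|\sum X_j|\le X_{(1)}+mX_{(2)}$. By Lemma A.2(b),
$$\|mX_{(2)}\|_\epsilon^2\le\frac{m^4}{(\epsilon x)^2}\sum_{j\ne j'}\langle X_j^2X_{j'}^2\rangle=O(1).$$
Positivity of the counts gives $X_j\ge-C_1x/m$. For $m>C_1/\epsilon$, only positive values can exceed $\epsilon x$ in modulus. Lemma A.2(c) then yields
$$\|X_{(1)}\|_\epsilon^2\le\frac1{\epsilon x}\sum_j\big\langle X_j^2(X_j+C_1x/m)\big\rangle\le O(\sqrt x)+\frac{Cx}{\epsilon m}.$$
Let $x\to\infty$, then $m\to\infty$ and $\beta\to0$. □

*Proof of (C5).*—Since $n(y)\ge y-C\sqrt{E+y}$, we may assume $y\le CR$. Choose three weights with disjoint supports in the open quadrant and $A_{w_j}\ge0.3$ for every realization. Take $t=E$, $x=y$ and $0\le\Phi\le\mathbf 1_{(0,1)}$ with $\int\Phi\ge0.9$.

If $n(y)\le y/4$, all three $X[w_j,\phi]$ are at most $-y/50$. Lemma A.2(b) and Markov's inequality bound the probability by $Cy^{-3}$. □

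## Appendix B. Independent cells

We combine independent blocks with one- and two-level estimates, following the scheme introduced by Minami for the Anderson model [17].

Fix a generation $M=2^i\le\log^2E$ and freeze all other variables. Different cells are then independent. Their amplitude $a=\eta2^{-i^2}$ satisfies $1/a=E^{o(1)}$. All averages in this appendix are conditional, and all estimates are uniform in $M$ and in the frozen variables.

Define
$$g_p(t)=|p|^2-t\rho(\theta_p)=\rho(\theta_p)(\lambda_p-t).$$

**Lemma B.1.** *Let $t,t'=E+O(E^{1-\gamma})$ and $0<\Delta\le\log^3E$, and fix a core.*

*(a) For an arc $A$ of the core and an interval $I\subset[-\Delta,\Delta]$, the mean number of $p$ with $\theta_p\in A$ and $g_p(t)\in I$ is $\frac12|A||I|+o(1)$.*

*(b) The mean number of pairs $p\ne q$ with angles in the core, $|g_p(t)|\le\Delta$ and $|g_q(t')|\le\Delta$, is at most $C\Delta^2/M^2+o(1)$.*

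*Proof.* (a) Freeze $\zeta_1,\zeta_2$, and let $\tilde\rho$ be $\rho$ at $\zeta_0=0$. The density of $g_p(t)$ at $g$ is
$$\frac1{at}f\Big(\frac{|p|^2-g-t\tilde\rho(\theta_p)}{at}\Big).$$
As a function of $p$, this is $O(1/aE)$ and has gradient $O(1/(a^2ER))$. It is supported in a band of width $O(aR)$ and length $O(R)$. Its integral over the sector $A$ equals $|A|/2$, and the lattice sum differs from the integral by $O(1/aR)$. Integrate over $g\in I$.

(b) Freeze $\zeta_2$ and put $d=R|\theta_p-\theta_q|$. Only $O(aE/M)$ points $p$ can contribute. The affine map $(\zeta_0,\zeta_1)\mapsto(g_p(t),g_q(t'))$ has Jacobian comparable to $a^2MR^3d$. Each pair therefore has probability $O(\Delta^2/(a^2MR^3d))$.

Eliminate $\zeta_0$ between the two constraints. Given $p$, the possible $q$ with $d\le D$ then lie in a band of length $O(D)$ and width $O(aMD+\Delta/R)$. There are $O((1+D)(1+aMD))$ of them. Summing over dyadic $D$ from $R^{-1/2}$ to $CR/M$ gives
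$$\frac{C\Delta^2}{aM^2R}\sum_D\frac{(1+D)(1+aMD)}D\le\frac{C\Delta^2}{aM^2R}\big(aR+R^{1/2}\big)\le\frac{C\Delta^2}{M^2}.$$

If $d<R^{-1/2}$, the constraints imply
$$q-p=\tau p+O(R^{-1/2}),\qquad\tau=\sqrt{t'/t}-1=O(E^{-\gamma}).$$
Since $q-p$ is a nonzero lattice vector, this requires $|\tau|R\ge c$. There are $O(\tau^2E)$ choices of $q-p$, and each allows $O(1+1/(\tau^2R))$ points $p$. Each pair has probability $O(\Delta/aE)$. The total is $O\big((\Delta/a)(\tau^2+1/R)\big)=o(1)$. □

*Proof of (C1).*—Keep $M$ fixed and let $J$ be a bounded interval. On a cell, $\rho=\rho_c+O(1/M)$, where $\rho_c$ is the value of the frozen part at the centre.

By Lemma B.1, the number of levels from its core in $E+x_0+J$ has mean
$$\tfrac12\rho_c\,|{\rm core}|\,\big(|J|+O(1/M)\big)+o(1),$$
and second factorial moment $O(M^{-2})+o(1)$. The means add up to $|J|+O(1/i)+o(1)$. The unconditional mean number of levels outside the cores is $O(1/i)+o(1)$, by Lemma A.2(a) applied to smooth majorants.

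Multiply the Laplace functionals of the independent cores, and let $E\to\infty$ and then $M\to\infty$. The limit is the Laplace functional of the unit Poisson process. □

*Proof of (C2).*—Write $E+J=(t,t']$. We may assume $x=t'-t\ge4$. Let $M$ be the largest power of two not exceeding $\min(x,\log^2E)$.

In one cell, shift $\zeta_2$ by $s=\beta M/(aE)$, where $\beta$ is a small constant. This changes $g_p(t)$ and $g_p(t')$ only in the core, and by at most $\Delta=C\beta M$. Let $K$ count the sign changes among these numbers.

Apply Lemma B.1(a) to an arc on which $\psi_2\ge c$. It gives $\langle K\rangle\ge c\beta-o(1)$. For small $\beta$, no single $p$ changes sign at both thresholds, because $g_p(t)-g_p(t')=x\rho(\theta_p)\ge cM$. Lemma B.1(b) therefore gives $\langle K(K-1)\rangle\le C\beta^2+o(1)$. Fixing $\beta$ small enough, we obtain
$${\rm Prob}(K=1)\ge\langle K\rangle-\langle K(K-1)\rangle\ge c.$$

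Let $n_c(J)$ be the number of levels from this cell in $E+J$. Let $Z=z^{n_c(J)}$, and let $Z'$ be its value after the shift. If $K=1$, then $Z'=z^{\pm1}Z$. The shift changes the law of $\zeta_2$ by $O(s)=o(1)$ in total variation. Consequently,
$$c|1-z|^2\le\|Z-Z'\|^2\le2\|Z-\langle Z\rangle\|^2+2\|Z'-\langle Z\rangle\|^2\le4\big(1-|\langle Z\rangle|^2\big)+o(1).$$
Hence $|\langle Z\rangle|\le e^{-c}$ in every cell. Multiplying over the $M$ independent cells gives the first bound of (C2).

For the second bound, write $n(J')=\sum_cn_c(J')$. In the term containing $n_c(J')$, use the same estimate for the other $M-1$ cells. Finally, average over the frozen variables. □
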